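\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bdr}{\mathbf{r}}
\newcommand{\bdone}{\mathbf{1}}
\newcommand{\bddelta}{\boldsymbol{\delta}}
\newcommand{\Mst}{\mathcal{M}_{\mathrm{st}}}
\newcommand{\Mrec}{M_{\mathrm{rec}}}
\newcommand{\ud}{\,\mathrm{d}}
\def\inn#1#2{\langle#1,#2\rangle}

\begin{document}

\title[An endpoint bound for the strong spherical maximal operator]{The sharp endpoint bound for the strong spherical maximal operator}
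\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The strong spherical maximal operator is known to be bounded on $L^p(\R^n)$ precisely when $p>(n+1)/(n-1)$. We show that at the critical exponent $p=(n+1)/(n-1)$ it maps $L^{p,1}$ into $L^p$ in every dimension $n\geq3$. Neither Lorentz index can be improved, and for $n=2$ even the restricted weak type inequality is false.

The proof combines a refined $L^2$ estimate, obtained by counting tangencies between axis-parallel ellipsoids, with a multiparameter covering estimate for Knapp plates.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The strong spherical maximal operator}
Let $\sigma$ be the rotation-invariant probability measure on $S^{n-1}$, where $n\geq2$. Given $\bdr\in(0,\infty)^n$, write $\sigma_{\bdr}$ for its image under the map $\bddelta_{\bdr}(y):=(r_1y_1,\dots,r_ny_n)$. Then $f*\sigma_{\bdr}(x)$ is an average of $f$ over the zero set of
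\[
F_{x,\bdr}(y):=\sum_{i=1}^n\frac{(y_i-x_i)^2}{r_i^2}-1.
\]
We study the \textit{strong spherical maximal function}
\[
\Mst f(x):=\sup_{\bdr\in(0,\infty)^n}|f*\sigma_{\bdr}(x)|,\qquad f\in C_c(\R^n).
\]
If the radii are required to be equal, this becomes the spherical maximal function of Stein \cite{Stein}.

\subsection{The main result}
Let $p_n:=\frac{n+1}{n-1}$, and let $L^{p,q}$ denote the Lorentz spaces.

\begin{theorem}\label{thm: main}
For each $n\geq3$ there is a constant $C_n$ such that
\[
\|\Mst f\|_{L^{p_n}(\R^n)}\leq C_n\|f\|_{L^{p_n,1}(\R^n)}\qquad\text{for all }f\in C_c(\R^n).
\]
\end{theorem}

For $n\geq3$, J.~Lee, S.~Lee and S.~Oh \cite{LLO} proved that $\Mst$ is bounded on $L^p$ when $p>2p_n$. Hickman and Zahl \cite{HZ} extended the range to $p>2$, which is sharp for $n=3$. They also showed that boundedness fails for $p\leq p_n$, and conjectured that it holds for $p>p_n$. For $n\geq4$ their conjecture was recently proved by Chen \cite{Chen} and, independently, by J.~B.~Lee, S.~Lee and J.~Oh \cite{LLO26}. The planar case follows from \cite{CGY,LLOell,PYZ}; see also \cite[Appendix A]{Nikodym}.

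To our knowledge, no Lorentz space bound for $\Mst$ at $p=p_n$ was previously available in any dimension. Interpolating Theorem~\ref{thm: main} with the trivial $L^\infty$ bound recovers the whole range $p>p_n$ for $n\geq3$. The proof uses neither local smoothing nor decoupling.

Together with the examples in Appendix~\ref{app}, Theorem~\ref{thm: main} determines all Lorentz space bounds at the critical exponent.

\begin{theorem}\label{thm: all}
Let $n\geq2$ and $0<q,s\leq\infty$. An inequality
\begin{equation}\label{eq: Lorentz}
\|\Mst f\|_{L^{p_n,s}(\R^n)}\leq C\|f\|_{L^{p_n,q}(\R^n)},\qquad f\in C_c(\R^n),
\end{equation}
holds if and only if $n\geq3$, $q\leq1$ and $s\geq p_n$.
\end{theorem}

For comparison, Stein's operator is of restricted weak type at its critical exponent $\frac n{n-1}$ when $n\geq3$, by Bourgain \cite{Bourgain}, but not when $n=2$, by Seeger, Tao and Wright \cite{STW}. For that operator the weak space cannot be replaced by the Lebesgue space, as the characteristic function of a ball shows.

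\subsection{A refined local estimate}\label{sec: refined}
Write $d:=n-1$ and $y=(y',y_n)\in\R^d\times\R$. We fix the following smooth cutoffs.
\begin{itemize}
\item $\beta\geq0$ is supported in $[1,4]$, and $\sum_{i\geq0}\beta(2^is)=1$ for $0<s\leq2$.
\item $\zeta\geq0$ is supported in $[\frac1{2\sqrt n},4]$ and equals $1$ on $[\frac1{\sqrt n},2]$.
\item $\vartheta$ is real, even, supported in $[-2,2]$ and equals $1$ on $[-1,1]$. We define $\psi$ by $\hat\psi(t):=\vartheta(t)-\vartheta(2t)$.
\end{itemize}
For $j\geq1$ and $l\in\N_0^d$, set
\[
\lambda:=2^j,\qquad v_j:=\lambda^{-(n+1)/2},\qquad \kappa:=\max_i2^{l_i},\qquad \beta_l(y'):=\prod_{i=1}^d\beta(2^{l_i}y_i),
\]
and let $b_l(y):=\beta_l(y')\zeta(y_n)$. We shall decompose $\Mst$ into multiples of dilates of the operators
\[
N_{j,l}f(x):=\frac1{v_j}\sup_{\bdr\in[1,2]^n}\Big|\int_{\R^n}f(y)\,b_l(y-x)\,\psi\big(\lambda F_{x,\bdr}(y)\big)\ud y\Big|.
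\]
The pair $(j,l)$ is \textit{admissible} if $\kappa\leq\lambda^\gamma$, where $\gamma:=\frac1{100n}$. A \textit{plate} is a set
\[
T=\big\{y:|y'-w'|_\infty\leq\lambda^{-1/2},\ |y_n-w_n+\xi\cdot(y'-w')|\leq\lambda^{-1}\big\}
\]
with $w\in\R^n$ and $\xi\in[\frac1{16\kappa},32\sqrt n]^d$. Its measure is comparable to $v_j$. Put
\[
\|f\|_*:=\sup_{T\text{ a plate}}\frac1{v_j}\int_T|f|\qquad\text{and}\qquad R_0:=[0,1)^n.
\]

\begin{theorem}[Refined $L^2$ bound]\label{thm: refined}
Let $n\geq3$. There are constants $C,c>0$, depending only on $n$, such that the following hold for all $f\in L^2(\R^n)$.
\begin{enumerate}[i)]
\item For all $(j,l)$, we have $\|N_{j,l}f\|_{L^2(R_0)}\leq C\kappa^{-1/4}v_j^{-1/2}\|f\|_2$.
\item For admissible $(j,l)$ and all $D\geq1$, we have
\[
\|N_{j,l}f\|_{L^2(R_0)}\leq C\big(D^d\|f\|_*+D^{-c}v_j^{-1/2}\|f\|_2\big).
\]
\end{enumerate}
\end{theorem}

Part i) is essentially the $L^2$ estimate of \cite{Chen,LLO26}. Part ii) is new. It says that a function which nearly saturates that estimate must concentrate on a single plate, and it involves no loss in $\lambda$.

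\subsection{Methodology}
At $p=p_n$, every frequency can contribute equally to $\Mst$. For $n\geq4$ and radii in $[1,2]^n$, one can combine part i) with Bourgain's summation argument \cite{Bourgain}. However, the passage to arbitrary radii in \cite{Chen} costs a power of $\log\lambda$. For $n=3$ the summation argument is unavailable even locally, since $p_3=2$. We use part ii) to overcome both difficulties.\medskip

\noindent\textit{Slicing.} Restricting the centres to a lower-dimensional slice is a key idea in \cite{HZ}. We use the version due to Chen \cite{Chen}: if $x_n$ is fixed, then the substitution $u=(y_n-x_n)^2$ turns the ellipsoids into paraboloids.\medskip

\noindent\textit{Counting tangencies.} The $L^2$ estimate can be saturated only if many pairs of ellipsoids are nearly tangent. We show that this forces the points of tangency to cluster. Within a small cap, tangency to $2^d+1$ given paraboloids at separated points confines the centre to a neighbourhood of a hypersurface. This plays the role of Marstrand's three circle lemma \cite{Marstrand} in the work of Kolasa and Wolff \cite{KW}. For distant caps we use convexity: two ellipsoids whose centres differ in every coordinate have at most one point of tangency. The scales are combined by bilinear and broad--narrow decompositions, in the spirit of \cite{TVV,BG}. The resulting inequality resembles the refined Strichartz estimates of \cite{MVV}.\medskip

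\noindent\textit{Covering by plates.} For each frequency and each dyadic box, we remove a few plates on which the function is large. By part ii), the remainder can be summed over all frequencies and dilations. The plates themselves are treated by a covering argument, which exploits the fact that they are thin in every coordinate direction.

\subsection*{Notational conventions}
The letters $c$ and $C$ denote positive constants that depend only on $n$ and may change between occurrences. We write $A\lesssim B$ or $A=O(B)$ for $|A|\leq CB$. A \textit{box} is a product of intervals, and $\bdone:=(1,\dots,1)$. The maximal operator over all boxes containing a given point is denoted by $\Mrec$. It is bounded on $L^q$ for $q>1$ and, by the strong maximal theorem \cite{JMZ,CF},
\begin{equation}\label{eq: JMZ}
|\{\Mrec\chi_E>\alpha\}|\lesssim\alpha^{-1}\log^{n-1}(2+\alpha^{-1})\,|E|\qquad\text{for }\alpha>0.
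\end{equation}

\subsection*{Structure of the article}
In \S\ref{sec: slicing} we derive Theorem~\ref{thm: refined} from two tangency lemmas, which are proved in \S\ref{sec: tangency}. The covering estimate is the subject of \S\ref{sec: covering}, and Theorem~\ref{thm: main} is proved in \S\ref{sec: reduction}. The appendix contains the examples needed for Theorem~\ref{thm: all}.

\section{Slicing and bilinear reduction}\label{sec: slicing}

\subsection{Linearised operators}
Fix $j$ and $l$, and write $v:=v_j$. Normalise $f$ so that $g:=v^{-1/2}f$ satisfies $\|g\|_2=1$. Given a measurable map $x\mapsto\bdr(x)\in[1,2]^n$, put
\[
F_x:=F_{x,\bdr(x)},\qquad\phi_x(y):=v^{-1/2}b_l(y-x)\psi(\lambda F_x(y)).
\]
It suffices to bound $\inn g{\phi_x}$ in $L^2(R_0)$, uniformly in this map. The symbol $\cO(a)$ will stand for a function of $x$ whose $L^2(R_0)$ norm is $O(a)$.

A \textit{$D$-box} is a box $I\subset\R^d$ with sides at most $D\lambda^{-1/2}$. Boxes that depend on $x$ are always assumed to do so measurably. Define
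\[
A(x,I):=\Big|\int_{I\times\R}g\,\phi_x\Big|,\qquad A_D(x):=\sup_{I\text{ a $D$-box}}A(x,I).
\]
Let $I$ be a $1$-box and $\nu\in\Z$. By Taylor's theorem, the points $y$ in the support of $b_l(\cdot-x)$ with $y'\in I$ and $\lambda F_x(y)\in[\nu,\nu+1]$ are covered by $O(1)$ plates. Since $\psi$ decays rapidly,
\begin{equation}\label{eq: trivial}
A_D(x)\lesssim D^d\|f\|_*\qquad\text{for }D\geq1.
\end{equation}
We repeatedly use the following consequence of duality and Schur's test, valid for vectors $G$, $\Phi_x$ in a Hilbert space:
\begin{equation}\label{eq: Schur}
\int_X|\inn G{\Phi_x}|^2\ud x\leq\|G\|^2\sup_{x\in X}\int_X|\inn{\Phi_x}{\Phi_z}|\ud z.
\end{equation}

\subsection{Slicing}\label{sec: slice}
A \textit{slice} is the set of $x\in R_0$ with a given value of $x_n$. It carries $d$-dimensional Lebesgue measure. Fix a slice and substitute $u=(y_n-x_n)^2$. Then $F_x=r_n(x)^{-2}(u-P_x(y'))$, where
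\[
P_x(y'):=r_n(x)^2-\sum_{i=1}^da_i(x)(y_i-x_i)^2,\qquad a_i:=r_n^2/r_i^2\in[1/4,4].
\]
Let $\tilde g(y',u):=g(y',x_n+\sqrt u)\zeta(\sqrt u)/(2\sqrt u)$, extended by zero to $u\leq0$, and let
\[
\phi_{x,I}(y',u):=v^{-1/2}\chi_I(y')\beta_l(y'-x')\,\psi\big(\lambda r_n(x)^{-2}(u-P_x(y'))\big).
\]
We have $\|\tilde g\|_2\lesssim1$ and $A(x,I)=|\inn{\tilde g}{\phi_{x,I}}|$. For $x$, $z$ in the slice, integration over $u\in\R$ gives
\begin{equation}\label{eq: Gram}
\inn{\phi_{x,I}}{\phi_{z,J}}=\lambda^{d/2}\int_{I\cap J}\beta_l(y'-x')\beta_l(y'-z')\,\Psi_{x,z}\big(\lambda(P_x-P_z)(y')\big)\ud y'.
\end{equation}
Here the $\Psi_{x,z}$ form a bounded set of Schwartz functions, with Fourier transforms supported where $|t|\sim1$.

The function $\ell_i:=\partial_i(P_x-P_z)$ is affine and depends only on $y_i$. It satisfies $|\ell_i(x_i)|\geq|x_i-z_i|/2$. Consequently,
\begin{equation}\label{eq: dichotomy}
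|\ell_i'|\geq\frac{|x_i-z_i|}{16}\qquad\text{or}\qquad|\ell_i|\geq\frac{|x_i-z_i|}4\quad\text{on }[x_i,x_i+4].
\end{equation}
We say that $x$ and $z$ are \textit{$D$-tangent at $y'$} if
\[
|(P_x-P_z)(y')|\leq D^{1/2}\lambda^{-1}\qquad\text{and}\qquad|\nabla(P_x-P_z)(y')|_\infty\leq D^{1/2}\lambda^{-1/2}.
\]
The first assertion of the next lemma is the kernel estimate of \cite{Chen}.

\begin{lemma}\label{lem: Gram}
For $x$, $z$ in a common slice and all boxes $I$, $J$,
\[
|\inn{\phi_{x,I}}{\phi_{z,J}}|\lesssim\Gamma(x-z):=\prod_{i=1}^d(\lambda^{-1}+|x_i-z_i|)^{-1/2}.
\]
Suppose in addition that $I$ is a $D$-box, $D\geq1$, and that $x$ and $z$ are not $D$-tangent at any point of $I\cap J$. Then the bound improves to $D^{-1/2}\Gamma(x-z)$.
\end{lemma}

\begin{proof}
After Fourier inversion of $\Psi_{x,z}$, the integral in \eqref{eq: Gram} factors into $d$ one-dimensional oscillatory integrals. The $i$th has an amplitude of total variation $O(1)$ and a phase with derivative $\lambda t\ell_i$, where $|t|\sim1$. By \eqref{eq: dichotomy} and van der Corput's lemma, it is $O((1+\lambda|x_i-z_i|)^{-1/2})$. This proves the first assertion.

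For the second, let $I_0$ be the box of points of $I\cap J$ at which $|\ell_i|\leq D^{1/2}\lambda^{-1/2}$ for every $i$. On $I_0$ we have $\lambda|P_x-P_z|>D^{1/2}$. Since $\lambda^{d/2}|I_0|\leq D^d$ and $\Psi_{x,z}$ decays rapidly, $I_0$ contributes $O(D^{-1/2})$. The rest of $I\cap J$ consists of $O(1)$ boxes, on each of which $|\ell_i|>D^{1/2}\lambda^{-1/2}$ for some $i$. On such a box the $i$th integral is $O(D^{-1/2}\lambda^{-1/2})$. As each factor of $\Gamma$ is $\gtrsim1$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: refined} i)]
The expression \eqref{eq: Gram} vanishes unless $|x_i-z_i|\lesssim2^{-l_i}$ for all $i$. The integral of $\Gamma$ over this region is $O(\kappa^{-1/2})$. Apply \eqref{eq: Schur} on each slice and integrate in $x_n$.
\end{proof}

We also record that $\Gamma$ is bounded in $L^{3/2}([-1,1]^d)$, so every subset $X$ of a slice satisfies
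\begin{equation}\label{eq: small set}
\int_X\Gamma(x-z)\ud z\lesssim|X|^{1/3}.
\end{equation}

\subsection{Small caps}
From now until the end of \S\ref{sec: tangency}, assume that $(j,l)$ is admissible. Set $D_*:=\lambda^{1/2-\gamma}$ and $K:=2^d+1$. Our first tangency lemma is as follows.

\begin{lemma}\label{lem: count}
There is a dimensional constant $c_1>0$ with the following property. Let $1\leq D\leq D_*$, let $I(x)$ be $D$-boxes, and fix $z^1,\dots,z^K$ in a slice. Let $W$ be the set of $x$ in that slice for which there exist points $y^\nu\in I(x)\cap I(z^\nu)$, $1\leq\nu\leq K$, such that:
\begin{enumerate}[i)]
\item the points $y^\nu$ are $D^{1-c_1}\lambda^{-1/2}$-separated;
\item $x$ and $z^\nu$ are $D$-tangent at $y^\nu$ for each $\nu$.
\end{enumerate}
Then $|W|\lesssim D^{-c_1}$.
\end{lemma}

Assuming this for now, we may pass from a cap to a much smaller one.

\begin{lemma}\label{lem: shrink}
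There is a dimensional constant $0<\varepsilon<1$ such that, for $1\leq D\leq D_*$ and any $D$-boxes $I(x)$, one can find $D^{1-\varepsilon}$-boxes $J(x)\subseteq I(x)$ with
\[
A(x,I(x))\lesssim A(x,J(x))+\cO(D^{-\varepsilon}).
\]
\end{lemma}

\begin{proof}
Take $\varepsilon\leq c_1$ and tile $\R^d$ by a grid of cubes $\tau$ of side $D^{1-\varepsilon}\lambda^{-1/2}$. Among the boxes $\tau\cap I(x)$, let $J(x)$ be one that maximises $A(x,\cdot)$. We estimate the error on each slice separately.

Let $\eta:=D^{-c_1/(K+1)}$. Call $\tau$ \textit{heavy} for $x$ if
\[
\big|\{z:x\text{ and }z\text{ are $D$-tangent at some point of }\tau\cap I(x)\cap I(z)\}\big|>\eta,
\]
and \textit{light} otherwise. Let $X$ be the set of $x$ with more than $3^dK$ heavy cubes. Each $x\in X$ has $K$ pairwise non-adjacent heavy cubes. It therefore belongs to the set $W$ of Lemma~\ref{lem: count} for a set of tuples $(z^1,\dots,z^K)$ of measure at least $\eta^K$. By Fubini's theorem, $\eta^K|X|\lesssim D^{-c_1}$, and so $|X|\lesssim\eta$. Lemma~\ref{lem: Gram}, \eqref{eq: Schur} and \eqref{eq: small set} now give $\|A(x,I(x))\|_{L^2(X)}\lesssim\eta^{1/6}$.

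Let $J'(x)$ maximise $A(x,\cdot)$ among the boxes $\tau\cap I(x)$ with $\tau$ light for $x$. For $x\notin X$,
\[
A(x,I(x))\leq3^dK\,A(x,J(x))+CD^{d\varepsilon}A(x,J'(x)).
\]
For each $x$, those $z$ which are $D$-tangent to $x$ somewhere in $J'(x)\cap J'(z)$ form a set of measure at most $\eta$. Using both parts of Lemma~\ref{lem: Gram}, we find that
\[
\int|\inn{\phi_{x,J'(x)}}{\phi_{z,J'(z)}}|\ud z\lesssim\eta^{1/3}+D^{-1/2}.
\]
By \eqref{eq: Schur}, the total error has $L^2$ norm $O(D^{d\varepsilon}(\eta^{1/6}+D^{-1/4}))$. This is $O(D^{-\varepsilon})$ if $\varepsilon$ is small enough.
\end{proof}

Iterating this lemma all the way to unit scale would accumulate an unbounded constant. The following bilinear estimate avoids that loss.

\begin{lemma}\label{lem: bilinear}
Let $1\leq D\leq D_*$, and let $I_1(x)$, $I_2(x)$ be $D$-boxes which are separated by at least $D\lambda^{-1/2}/3$ in some coordinate. Then
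\[
\min_{\nu=1,2}A(x,I_\nu(x))=\cO(D^{-c}).
\]
\end{lemma}

\begin{proof}
We may assume $I_\nu(x)\subseteq x'+[0,4]^d$. A bounded number of applications of Lemma~\ref{lem: shrink} leads to $D^{1/(16d)}$-boxes. Subdividing these, we obtain $1$-boxes $J_\nu(x)\subseteq I_\nu(x)$ such that
\[
A(x,I_\nu(x))\lesssim D^{1/16}A(x,J_\nu(x))+\cO(D^{-c}).
\]
Fix a slice and put $\Phi_x:=|\phi_{x,J_1(x)}|\otimes|\phi_{x,J_2(x)}|$. Then
\[
A(x,J_1(x))A(x,J_2(x))\leq\inn{|\tilde g|\otimes|\tilde g|}{\Phi_x}.
\]
For each $i$, integrating first in $u$ and then in $y_i$ gives
\begin{align*}
\inn{|\phi_{x,J_\nu(x)}|}{|\phi_{z,J_\nu(z)}|}&\lesssim\lambda^{d/2}\int_{J_\nu(x)}(1+\lambda|P_x-P_z|)^{-2}\ud y'\\
&\lesssim\min\Big\{1,\frac{\lambda^{-1/2}}{\inf_{J_\nu(x)}|\ell_i|}\Big\}.
\end{align*}
Let $i$ be a coordinate in which $J_1(x)$ and $J_2(x)$ are separated. By \eqref{eq: dichotomy}, we have $|\ell_i|\gtrsim|x_i-z_i|D\lambda^{-1/2}$ throughout one of the two boxes. Hence
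\[
\int\inn{\Phi_x}{\Phi_z}\ud z\lesssim\int_{-1}^1\min\{1,(D|s|)^{-1}\}\ud s\lesssim D^{-1/2}.
\]
By \eqref{eq: Schur}, the geometric mean of $A(x,J_1(x))$ and $A(x,J_2(x))$ has $L^4(R_0)$ norm $O(D^{-1/8})$. This outweighs the factor $D^{1/16}$.
\end{proof}

Let $1\leq D\leq D_*$, and cut a $2D$-box into cells using a grid of side $D\lambda^{-1/2}/3$. Choose a cell that maximises $A(x,\cdot)$. This cell and its neighbours together form a $D$-box. Each of the $O(1)$ remaining cells is separated from the chosen one and has no larger value of $A(x,\cdot)$. Lemma~\ref{lem: bilinear} therefore gives
\[
A_{2D}\leq A_D+\cO(D^{-c}).
\]
The coefficient of $A_D$ is $1$, so we may sum over dyadic scales. Combined with \eqref{eq: trivial}, this yields
\begin{equation}\label{eq: small caps}
\|A_{D_*}\|_{L^2(R_0)}\lesssim D^d\|f\|_*+D^{-c}\qquad\text{for }1\leq D\leq D_*.
\end{equation}

\subsection{Distant caps}
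Choose $\omega\in C_c^\infty(-1,1)$ whose integer translates sum to $1$, and set $\omega_\tau(y):=\prod_{i=1}^d\omega(2\lambda^\gamma y_i-\tau_i)$ for $\tau\in\Z^d$. In our second tangency lemma, $x$ and $z$ need not lie in a common slice.

\begin{lemma}\label{lem: bitangent}
Suppose that $|\tau_i-\tau_i'|\geq4$ for some $1\leq i\leq d$, and let
\[
\Phi_x:=\omega_\tau\phi_x\otimes\omega_{\tau'}\phi_x\in L^2(\R^{2n}).
\]
If $x,z\in R_0$ and $|x_i-z_i|\geq C\lambda^{-1/4}$ with $C$ large enough, then $|\inn{\Phi_x}{\Phi_z}|\lesssim\lambda^{-1}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm: refined} ii)]
Let $B_\tau(x):=|\inn g{\omega_\tau\phi_x}|$. Only $O(\lambda^{d\gamma})$ of these functions are non-zero on $R_0$. By the fundamental theorem of calculus, $\omega_\tau$ is a superposition of characteristic functions of $D_*$-boxes, with total weight $O(1)$. Thus $B_\tau\lesssim A_{D_*}$. Comparing each term with the largest one, we get
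\begin{equation}\label{eq: broad}
|\inn g{\phi_x}|\lesssim A_{D_*}(x)+\sum_{|\tau-\tau'|_\infty\geq4}\big(B_\tau(x)B_{\tau'}(x)\big)^{1/2}.
\end{equation}

Fix $\tau$, $\tau'$, $i$ and $\Phi_x$ as in Lemma~\ref{lem: bitangent}. We slice in the $i$th coordinate instead of the $n$th. For $G\in L^2(\R^{2n})$ and $0\leq s<1$, we claim that
\begin{equation}\label{eq: tensor slice}
\int_{R_0\cap\{x_i=s\}}|\inn G{\Phi_x}|^2\ud x\lesssim\kappa^2j^d\|G\|_2^2.
\end{equation}
To see this, substitute $u=(y_i-s)^2$ in both copies of $\R^n$. The functions $\omega_\tau$, $\omega_{\tau'}$, $\beta(2^{l_i}(y_i-s))$ and the Jacobians do not depend on $x$, so we absorb them into $G$. Since $y_i-s\geq\kappa^{-1}$ on the support, the new function has norm $O(\kappa\|G\|_2)$. The proof of Lemma~\ref{lem: Gram} applies to each of the two remaining factors, with the coordinates $i$ and $n$ interchanged. Now \eqref{eq: tensor slice} follows from \eqref{eq: Schur} and the bound $\int_{[-1,1]^d}\Gamma^2\lesssim j^d$.

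Given $h\in L^2(R_0)$, let $V_s:=\int_{\{x_i=s\}}h(x)\Phi_x\ud x$. We bound $\inn{V_s}{V_{s'}}$ by the dual form of \eqref{eq: tensor slice} when $|s-s'|<C\lambda^{-1/4}$, and by Lemma~\ref{lem: bitangent} otherwise. This gives
\[
\Big\|\int_0^1V_s\ud s\Big\|_2^2\lesssim\kappa^2j^d\lambda^{-1/4}\|h\|_2^2.
\]
By duality, with $G=g\otimes g$, we obtain $\|B_\tau B_{\tau'}\|_{L^2(R_0)}\lesssim\kappa j^{d/2}\lambda^{-1/8}$. The sum in \eqref{eq: broad} is therefore
\[
\cO\big(\lambda^{2d\gamma}\kappa^{1/2}j^{d/4}\lambda^{-1/16}\big)=\cO(\lambda^{-1/32}).
\]
Together with \eqref{eq: small caps}, this proves the result for $D\leq D_*$. After halving $c$, the case $D=D_*$ also covers $D_*<D\leq\lambda^{1/2}$. Finally, if $D>\lambda^{1/2}$, then \eqref{eq: trivial} gives $|\inn g{\phi_x}|\lesssim D^d\|f\|_*$.
\end{proof}

\section{Tangency bounds for ellipsoids}\label{sec: tangency}

\subsection{An algebraic lemma}
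We need the following facts from real algebraic geometry; for the first two, see \cite{BCR,vdD}.
\begin{enumerate}[a)]
\item A set defined by a first order formula in polynomial inequalities is semi-algebraic (Tarski--Seidenberg).
\item A semi-algebraic surjection has a semi-algebraic section. A semi-algebraic map on an open set is $C^1$ on a dense open subset.
\item Let $h_1$, $h_2$ be continuous semi-algebraic functions on a compact semi-algebraic set, and suppose that $h_1$ vanishes wherever $h_2$ does. Then $|h_1|\leq C'|h_2|^{c'}$ for some $C',c'>0$ (\L ojasiewicz; see \cite[Corollary 2.6.7]{BCR}).
\item Inside a ball of radius $O(1)$, the $\varrho$-neighbourhood of the zero set of a non-zero polynomial of degree $O(1)$ has measure $O(\varrho)$ (Wongkew \cite{Wongkew}).
\end{enumerate}

Fix a dimensional constant $C_0$. Let $\cQ$ be the set of polynomials
\[
Q(s)=\sum_{i=1}^d\alpha_is_i^2+b\cdot s+b_0
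\]
on $\R^d$ whose coefficients all lie in $[-C_0,C_0]$. Write $\alpha(Q):=(\alpha_1,\dots,\alpha_d)$. Given $Q_1,\dots,Q_K\in\cQ$ and $\delta,\varsigma\in[0,1]$, consider those $Q\in\cQ$ for which there are points $s^1,\dots,s^K\in[-2,2]^d$, at mutual distances at least $\varsigma$, such that
\[
|(Q-Q_\nu)(s^\nu)|\leq\delta\quad\text{and}\quad|\nabla(Q-Q_\nu)(s^\nu)|_\infty\leq\delta\qquad\text{for }1\leq\nu\leq K.
\]
Let $Z\subset\R^d$ be the set of the corresponding vectors $\alpha(Q)$.

\begin{lemma}\label{lem: algebraic}
There is a dimensional constant $c_0>0$ such that $Z$ can be covered by $O(\varrho^{1-d})$ balls of radius $\varrho$ whenever $\delta,\varsigma>0$ and $\delta^{c_0}/\varsigma\leq\varrho\leq1$.
\end{lemma}

\begin{proof}
We first show that $Z$ has empty interior when $\delta=0$ and $\varsigma>0$. If not, then by b) we can choose $Q$ and the points $s^\nu$ as $C^1$ functions of $\alpha=\alpha(Q)$ on some open set. Differentiate the identity $(Q-Q_\nu)(s^\nu)=0$ with respect to $\alpha_i$. Since $\nabla(Q-Q_\nu)(s^\nu)=0$, we obtain
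\[
(s_i^\nu)^2+\partial_{\alpha_i}b\cdot s^\nu+\partial_{\alpha_i}b_0=0\qquad\text{for all }i\text{ and }\nu.
\]
Thus, for fixed $\alpha$, each $s_i^2$ agrees with an affine function on the set $\{s^1,\dots,s^K\}$. By induction on the degree, every polynomial agrees on this set with a combination of the $2^d$ square-free monomials. This is impossible, because polynomials realise all functions on a set of $K=2^d+1$ distinct points.

Now consider all tuples $(Q_1,\dots,Q_K,\delta,\varsigma,\alpha,r)$, with $r\geq0$, for which $Z$ contains the closed ball of centre $\alpha$ and radius $r$. They form a bounded set, which is semi-algebraic by a). This set is also closed, since $Q$ and the $s^\nu$ range over compact sets and are subject to closed conditions. We have just shown that $r\varsigma$ vanishes on it wherever $\delta$ does. By c), we have $r\varsigma\lesssim\delta^{c_0}$ for some $c_0>0$.

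It follows that every point of $Z$ is within $O(\varrho)$ of the boundary of $Z$. By a), the set $Z$ is described by sign conditions on $O(1)$ polynomials of degree $O(1)$. Its boundary lies in the zero set of the product of those which are not identically zero. The lemma now follows from d).
\end{proof}

\subsection{Proof of Lemma~\ref{lem: count}}
Assume that $W$ is non-empty. Let $\rho:=D\lambda^{-1/2}$, and note that $\rho\leq\lambda^{-\gamma}\leq D^{-2\gamma}$. Fix $y^0\in I(z^1)$ and define
\[
Q_x(s):=\rho^{-2}(P_x-P_{z^1})(y^0+\rho s),\qquad\text{so that}\quad\alpha(Q_x)=a(z^1)-a(x).
\]
For $x\in W$, the points $s^\nu:=(y^\nu-y^0)/\rho$ lie in $[-2,2]^d$ and are $D^{-c_1}$-separated. The polynomial $Q_x-Q_{z^\nu}$ and its first derivatives are bounded by $D^{-1/2}$ at $s^\nu$. All the quadratic coefficients are $O(1)$, and $Q_{z^1}=0$. Hence $Q_x$, and then each $Q_{z^\nu}$, belongs to $\cQ$ if $C_0$ is large enough.

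Thus $a(z^1)-a(x)$ lies in the set $Z$ associated with the polynomials $Q_{z^\nu}$ and the parameters $\delta=D^{-1/2}$, $\varsigma=D^{-c_1}$. Take $c_1:=\min\{c_0/4,2\gamma\}$. Then Lemma~\ref{lem: algebraic} applies with $\varrho:=D^{-c_1}$, and $\varrho\geq\rho$.

The gradient condition at $y^1$ also shows that
\[
a_i(x)(y_i^0-x_i)=a_i(z^1)(y_i^0-z_i^1)+O(\rho)\qquad\text{for }x\in W,\ 1\leq i\leq d.
\]
Solving for $x_i$, we see that $|x-\bar x|\lesssim|a(x)-a(\bar x)|+\rho$ for $x,\bar x\in W$. So $W$ is covered by $O(\varrho^{1-d})$ sets of diameter $O(\varrho)$, and $|W|\lesssim\varrho$. \qed

\subsection{Proof of Lemma~\ref{lem: bitangent}}
Let $\delta:=\lambda^{-1/3}$. Call $y\in[0,5]^n$ a \textit{contact point} if, for some $\theta\in[-4,4]$,
\[
|F_x(y)|\leq\delta,\qquad|F_z(y)|\leq\delta,\qquad|\nabla F_x(y)-\theta\nabla F_z(y)|\leq\delta.
\]
Suppose that the supports of $\omega_\tau$ and $\omega_{\tau'}$ contain contact points $y^1$ and $y^2$, with multipliers $\theta_1$ and $\theta_2$. Then $h:=y^2-y^1$ satisfies $|h_i|\geq\lambda^{-\gamma}$. Let $q_x$ be the quadratic part of $F_x$, so that $q_x(h)\sim|h|^2$. Taylor's formula gives
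\[
\nabla F_x(y^1)\cdot h=-q_x(h)+O(\delta),\qquad\nabla F_x(y^2)\cdot h=q_x(h)+O(\delta),
\]
and likewise for $z$. Hence $q_x(h)-\theta_\nu q_z(h)=O(\delta)$ for $\nu=1,2$, and so $|\theta_1-\theta_2|\lesssim\delta\lambda^{2\gamma}$.

The affine function $\partial_iF_x-\theta_1\partial_iF_z$ of $y_i$ is therefore $O(\delta\lambda^{2\gamma})$ at two points which are at least $\lambda^{-\gamma}$ apart. Evaluating it at $y_i=z_i$, we conclude that $|x_i-z_i|\lesssim\delta\lambda^{3\gamma}\leq\lambda^{-1/4}$. This contradicts the hypothesis.

So one of the supports, say that of $\omega_\tau$, contains no contact point. In the integral $\inn{\omega_\tau\phi_x}{\omega_\tau\phi_z}$ we insert the cutoff $\vartheta(2F_x/\delta)\vartheta(2F_z/\delta)$. The resulting error decays faster than any power of $\lambda$. Fourier inversion of $\psi$ then produces integrals with quadratic phases $\lambda(t_1F_x-t_2F_z)$, where $1/2\leq|t_\nu|\leq2$. On the support of the amplitude, the phase has gradient $\gtrsim\lambda\delta$ and second derivatives $O(\lambda)$. By admissibility, each derivative of the amplitude costs $O(\delta^{-1})$. Each integration by parts thus gains a factor $(\lambda\delta^2)^{-1}=\lambda^{-1/3}$, and the inner product decays faster than any power of $\lambda$. The other factor of $\inn{\Phi_x}{\Phi_z}$ is $O(v^{-1})$. \qed

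\section{A covering estimate for plates}\label{sec: covering}

\subsection{Thin sets}
For $k\in\Z^n$, let $\cD_k$ be the family of half-open dyadic boxes with sides $2^{k_1},\dots,2^{k_n}$. When $m\in\Z^n$ is given, we call the members of $\cD_m$ \textit{cells}. If $R\in\cD_{m+j\bdone}$, then $v_j|R|$ is $2^{jd/2}$ times the measure of a cell.

\begin{definition}
Let $L\geq2$. A union of cells $U$ is \textit{$(m,j,L)$-thin} if the following hold for every $R\in\cD_{m+j\bdone}$:
\begin{enumerate}[i)]
\item for $0\leq j'\leq j$, the set $U\cap R$ meets at most $L\max\{1,2^{j/2-j'}\}^d$ boxes of $\cD_{m+j'\bdone}$;
\item every axis-parallel line meets at most $L$ cells of $U\cap R$.
\end{enumerate}
\end{definition}

Taking $j'=0$ shows that $|U\cap R|\leq Lv_j|R|$. The relevant example has $m=-j\bdone$: the cells that meet a union of $H$ plates form an $(m,j,CH\kappa)$-thin set. Here i) follows from the upper bound on the slopes of a plate, and ii) from the upper and lower bounds.

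\begin{lemma}\label{lem: depth}
Fix $m$, and for each $j\geq1$ let $U_j$ be $(m,j,L)$-thin. For $u\geq0$, let $U_{j,u}$ be the set of points of $U_j$ that lie in exactly $u$ of the sets $U_1,\dots,U_{j-1}$. For fixed $u$ the sets $U_{j,u}$ are pairwise disjoint, and
\[
|U_{j,u}\cap R|\lesssim L^22^{-u/2}v_j|R|\qquad\text{for }R\in\cD_{m+j\bdone}.
\]
\end{lemma}

\begin{proof}
Disjointness and the case $u=0$ are immediate. For $j'<j$, apply i) to $U_j$, and then the measure bound for $U_{j'}$ in each box of $\cD_{m+j'\bdone}$. This gives
\[
\frac{|U_j\cap U_{j'}\cap R|}{v_j|R|}\leq L^2\max\{1,2^{j/2-j'}\}^d\,2^{(j'-j)d/2}=L^22^{-\frac d2\min\{j',j-j'\}}.
\]
If $u\geq1$, then each point of $U_{j,u}$ lies in some $U_{j'}$ with $\min\{j',j-j'\}\geq u/2$. Sum over these $j'$ and use $d\geq2$.
\end{proof}

\subsection{The covering estimate}
We now allow $m$ to vary.

\begin{proposition}\label{prop: covering}
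Let $E$ be a bounded Borel set, $L\geq2$ and $t\geq1/L$. Let $\Omega_j$ be the union, over all $m\in\Z^n$, of those $R\in\cD_{m+j\bdone}$ that contain an $(m,j,L)$-thin set $S$ with $|E\cap S|>tv_j|R|$. Then
\begin{equation}\label{eq: covering}
\sum_{j\geq1}v_j|\Omega_j|\lesssim t^{-1}(\log L)^C|E|.
\end{equation}
\end{proposition}

\begin{proof}
We show by induction on $0\leq i\leq n$ that \eqref{eq: covering} holds, for all $E$, $L$ and $t$, if the union is restricted to those $m$ with prescribed values of $m_{i+1},\dots,m_n$.

When $i=0$, the vector $m$ is fixed. Choose one set $S$ in each box making up $\Omega_j$, and let $U_j$ be their union. By Lemma~\ref{lem: depth}, there is $u_0\lesssim\log L$ such that $\sum_{u>u_0}|U_{j,u}\cap R|\leq v_j|R|/(2L)$. Hence
\[
\frac t2v_j|\Omega_j|\leq\sum_{u\leq u_0}|E\cap U_{j,u}|.
\]
By disjointness, the right-hand side sums over $j$ to at most $(u_0+1)|E|$.

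Let $i\geq1$ and set $e_0:=\lceil10\log_2L\rceil$. Since $\Omega_j\subseteq\{\Mrec\chi_E>tv_j\}$, the terms with $j\leq e_0$ are controlled by \eqref{eq: JMZ}. We may therefore assume $j>e_0$.

A \textit{segment} will mean a dyadic interval on a line parallel to the $i$th axis. Consider the maximal segments in which $E$ has linear density greater than $1/(4L^2)$, and let $G_\mu$ be the union of those of length $2^\mu$. The sets $G_\mu$ are disjoint, and their union $G$ satisfies $|G|\leq4L^2|E|$.

Let $m$, $R$ and $S$ be as in the definition of $\Omega_j$. The set $S\setminus\bigcup_{\mu\geq m_i}G_\mu$ is a union of segments of length $2^{m_i}$ in which $E$ has density at most $1/(4L^2)$. It therefore meets $E$ in measure at most $|S|/(4L^2)\leq tv_j|R|/4$. Consequently, one of the following holds:
\begin{enumerate}[(A)]
\item $\big|E\cap S\cap\bigcup_{0\leq e\leq e_0}G_{m_i+e}\big|>tv_j|R|/4$;
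\item $|S\cap G_{m_i+e}|>tv_j|R|/(4e^2)$ for some $e_0<e\leq j$;
\item $\big|S\cap\bigcup_{e>j}G_{m_i+e}\big|>tv_j|R|/4$.
\end{enumerate}
We bound the contribution of each type of box to \eqref{eq: covering}.\medskip

\noindent\textit{Type (A).} For fixed $m_i$, apply the induction hypothesis to $E\cap\bigcup_{0\leq e\leq e_0}G_{m_i+e}$, with parameters $4L$ and $t/4$. The measures of these sets sum over $m_i$ to at most $(e_0+1)|E|$, which is acceptable.\medskip

\noindent\textit{Type (B).} For $e\leq j$, let $S^e\subseteq R$ be the union of the segments of length $2^{m_i+e}$ that meet $S$. This set is $(m,j,2^eL)$-thin. By property ii), $S$ occupies at most a fraction $2^{-e}L$ of each such segment. So, if $G'$ is any union of segments of this length, then
\begin{equation}\label{eq: thicken}
|G'\cap S^e|\geq2^eL^{-1}|G'\cap S|.
\end{equation}
For fixed $m_i$ and $e>e_0$, we may thus apply the induction hypothesis to $G_{m_i+e}$, with parameters $L':=2^eL$ and $t':=2^et/(4Le^2)\geq1/L'$. After summing over $m_i$ and $e$, the contribution is bounded by a constant multiple of
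\[
\sum_{e>e_0}\frac{Le^C}{2^et}|G|\lesssim t^{-1}|E|.
\]

\noindent\textit{Type (C).} By \eqref{eq: thicken} with $e=j$, the density of $G$ in $R$ exceeds $2^jv_jt/(4L)$. By \eqref{eq: JMZ}, the contribution is bounded by a constant multiple of
\[
\sum_{j>e_0}\frac{Lj^{n-1}}{2^jt}|G|\lesssim t^{-1}|E|.
\]
This closes the induction.
\end{proof}

\section{Reduction to the refined estimate}\label{sec: reduction}
We now prove Theorem~\ref{thm: main}. Write $p:=p_n\in(1,2]$. It is enough to show that
\begin{equation}\label{eq: restricted}
\|\Mst f\|_p\lesssim|E|^{1/p}
\end{equation}
whenever $E$ is bounded and open, $f\in C_c(\R^n)$ and $0\leq f\leq\chi_E$. Indeed, for general $f\in C_c(\R^n)$ we have $|f|=\sum_{i\in\Z}\min\{(|f|-2^i)_+,2^i\}$. Then \eqref{eq: restricted} gives
\[
\|\Mst f\|_p\lesssim\sum_i2^i|\{|f|>2^i\}|^{1/p}\sim\|f\|_{L^{p,1}}.
\]

\subsection{Decomposing the operator}
For $k\in\Z^n$, write $2^k:=(2^{k_1},\dots,2^{k_n})$ and
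\[
N_{j,l}^kf:=\big[N_{j,l}(f\circ\bddelta_{2^k})\big]\circ\bddelta_{2^{-k}}.
\]
If $\bdr\in[1,2]^n$, then $\sigma_{\bdr}$ is a bounded multiple of $\delta(F_{0,\bdr})$, where $\delta$ is the Dirac mass. Each point of its support has a coordinate of size at least $n^{-1/2}$, and the coordinate hyperplanes are $\sigma_{\bdr}$-null. By symmetry and positivity, we may therefore replace $\sigma_{\bdr}$ by $\sum_lb_l\,\delta(F_{0,\bdr})$.

Next, expand $\delta=\check\vartheta+\sum_{j\geq1}2^j\psi(2^j\,\cdot\,)$. The term $\check\vartheta$ contributes $O(\Mrec f)$, since $\sum_lb_l$ is bounded and has bounded support. As $2^jv_j=v_j^{1/p}$, it remains to prove that
\begin{equation}\label{eq: goal}
\Big\|\sum_l\sum_{j\geq1}v_j^{1/p}\sup_kN_{j,l}^kf\Big\|_p\lesssim|E|^{1/p}.
\end{equation}

\subsection{The inadmissible terms}
For these terms a logarithmic loss is harmless. The following is a variant of the local-to-global lemma in \cite{Chen}; see also \cite{LLO}.

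\begin{lemma}\label{lem: lossy}
For all $j$, $l$ and all $f\in L^2(\R^n)$,
\[
\big\|\sup_kN_{j,l}^kf\big\|_2\lesssim(j+\log\kappa)^n\kappa^{-1/4}v_j^{-1/2}\|f\|_2.
\]
\end{lemma}

\begin{proof}
Write $N:=N_{j,l}$ and $\Lambda:=\kappa^{-1/4}v_j^{-1/2}$. The operator $N$ is a supremum of moduli of convolutions. The kernels are supported in $[-4,4]^n$ and have gradient $O(v_j^{-1}(\lambda+\kappa))$. By locality and Theorem~\ref{thm: refined} i), its norm on $L^2(\R^n)$ is $O(\Lambda)$.

Fix $\varphi\in C_c^\infty(-1,1)$ with integral $1$, and let $\varphi_e:=2^e\varphi(2^e\,\cdot\,)$. For a suitable integer $J\lesssim j+\log\kappa$, the gradient bound gives
\[
Nf\leq N(\varphi_J^{\otimes n}*f)+\kappa^{-1}\Mrec f.
\]
Write $\varphi_J=\varphi+\sum_{e=1}^J(\varphi_e-\varphi_{e-1})$ in each coordinate. This splits $\varphi_J^{\otimes n}$ into $(J+1)^n$ terms of the form $\Theta(x_a)\Delta(x_b)$. Here $x=(x_a,x_b)$ is a splitting of the coordinates, $\Theta$ is a tensor power of $\varphi$, and $\Delta$ is a tensor product of the differences. Either group of coordinates may be empty.

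Fix one term. Let $\Theta'$ be the corresponding tensor power of $\varphi'$, and for a function $g$ of $x_b$ define
\[
\tilde Ng(x_b):=\int N(\Theta'\otimes g)(x_a,x_b)\ud x_a.
\]
The integrand vanishes for $|x_a|_\infty>5$, so $\|\tilde Ng\|_2\lesssim\Lambda\|g\|_2$. By the fundamental theorem of calculus,
\[
N(\Theta\otimes g)(x)\leq\chi_{\{|x_a|_\infty\leq5\}}\,\tilde Ng(x_b).
\]
Apply this to $(\Theta\otimes\Delta)*f=\int\Theta(\cdot-y_a)\otimes[\Delta*f(y_a,\cdot)]\ud y_a$, and rescale. We find that the contribution of our term to $\sup_kN^k_{j,l}f$ is dominated by the strong maximal function, in the variables $x_a$, of
\[
\Big(\sum_{k_b}\big|\tilde N^{k_b}[\Delta^{k_b}*f(x_a,\cdot)](x_b)\big|^2\Big)^{1/2}.
\]
Here $\tilde N^{k_b}$ is the conjugate of $\tilde N$ by the dilation $\bddelta_{2^{k_b}}$, and $\Delta^{k_b}$ is the $L^1$-normalised dilate of $\Delta$. Each factor of $\Delta$ is a dyadic dilate of the mean zero function $\varphi_1-\varphi_0$. Hence $\sum_{k_b}|\widehat{\Delta^{k_b}}|^2\lesssim1$, and the displayed function has $L^2$ norm $O(\Lambda\|f\|_2)$.
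\end{proof}

We also have $\sup_kN_{j,l}^kf\lesssim v_j^{-1}\Mrec f$, so this operator has norm $O_q(v_j^{-1})$ on $L^q$ for every $q>1$. Interpolate with Lemma~\ref{lem: lossy}, taking $q$ close to $1$; if $n=3$, use the lemma directly. For every $\varepsilon>0$, this gives
\[
v_j^{1/p}\big\|\sup_kN_{j,l}^kf\big\|_p\leq C_{n,\varepsilon}\lambda^\varepsilon\kappa^{-c}\|f\|_p,
\]
where $c>0$ does not depend on $\varepsilon$. For $\varepsilon=c\gamma/2$, these bounds are summable over the pairs $(j,l)$ with $\kappa>\lambda^\gamma$. This disposes of the inadmissible terms in \eqref{eq: goal}.

\subsection{Frequency localisation}
From now on $l$ is fixed, and $j$ runs over the integers for which $(j,l)$ is admissible. Put $l_n:=0$. Let $\varpi\in C_c^\infty(\R\setminus\{0\})$ equal $1$ for $C^{-1}\leq|s|\leq C$, with $C$ large. For $m\in\Z^n$, define $f_m$ by
\[
\hat f_m(\xi):=\hat f(\xi)\prod_{i=1}^n\varpi(2^{m_i+l_i}\xi_i).
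\]
Then
\begin{equation}\label{eq: LP}
\|f_m\|_\infty\lesssim1\qquad\text{and}\qquad\sum_m\|f_m\|_2^2\lesssim|E|.
\end{equation}
We claim that
\begin{equation}\label{eq: localise}
\sup_kN_{j,l}^kf\leq\cN_j+C\Mrec f,\qquad\text{where}\quad\cN_j:=\sup_mN_{j,l}^{m+j\bdone}f_m.
\end{equation}

By scaling, it suffices to treat $k=0$ and $m=-j\bdone$. The Fourier transform of $b_l\,\psi(\lambda F_{0,\bdr})$ is a superposition of integrals with amplitude $b_l$ and phase $\lambda tF_{0,\bdr}(y)-\xi\cdot y$, where $|t|\sim1$. Suppose that $\varpi(2^{l_i-j}\xi_i)\neq1$. Then the $y_i$-derivative of the phase has size $\gtrsim\lambda2^{-l_i}+|\xi_i|$, and each integration by parts in $y_i$ gains a factor $O(\kappa^2/(\lambda+|\xi_i|))$. If $|\xi|$ is much larger than $\lambda$, we may take $\xi_i$ to be the largest coordinate. So, where the multiplier differs from $1$, the Fourier transform and its derivatives decay faster than any power of $\lambda+|\xi|$. The kernels defining $N_{j,l}(f-f_m)$ as an operator on $f$ are therefore $O((1+|y|)^{-n-1})$. This proves \eqref{eq: localise}.

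For each $j$ there are $O(j^d)$ admissible values of $l$. The error terms in \eqref{eq: localise} thus contribute $O(\Mrec f)$ to the sum in \eqref{eq: goal}. It remains to prove that
\begin{equation}\label{eq: final}
\Big\|\sum_jv_j^{1/p}\cN_j\Big\|_p\lesssim\kappa^{-c}|E|^{1/p},
\end{equation}
since the right-hand side is summable in $l$.

\subsection{Removing plates}
Fix $m$. For $R\in\cD_k$ with $k=m+j\bdone$, write $N_R:=N_{j,l}^k$. Let $R^*$ be the box with the same lower corner as $R$ and sides five times as long. The values of $N_Rg$ on $R$ depend only on $g\chi_{R^*}$, and
\begin{equation}\label{eq: L1}
N_Rg\lesssim(v_j|R|)^{-1}\|g\|_{L^1(R^*)}\qquad\text{on }R.
\end{equation}
An \textit{$R$-plate} is the image of a plate under $\bddelta_{2^k}$.

\begin{proposition}\label{prop: square}
Let $g\in L^2(\R^n)$. For each $j$ and each $R\in\cD_{m+j\bdone}$ there are sets
\[
\emptyset=S_{-1}(R)\subseteq S_0(R)\subseteq S_1(R)\subseteq\dots\subseteq R^*
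\]
such that $S_h(R)$ is covered by $2^h$ $R$-plates for $h\geq0$, and
\[
\sum_j\sum_{R\in\cD_{m+j\bdone}}v_j\big\|N_R(g\chi_{R^*\setminus S_h(R)})\big\|_{L^2(R)}^2\lesssim(2^h\kappa)^{-c}\|g\|_2^2\qquad\text{for all }h\geq-1.
\]
\end{proposition}

\begin{proof}
For each $R$, choose $R$-plates $T_1,T_2,\dots$ successively, so that $T_i$ maximises the integral of $|g|$ over $(T_i\cap R^*)\setminus(T_1\cup\dots\cup T_{i-1})$. Maximisers exist by compactness. The maximal values are non-increasing and summable, so $g=0$ almost everywhere on $R^*\setminus\bigcup_iT_i$. Set
\[
S_h(R):=R^*\cap\bigcup_{i\leq2^h}T_i,\qquad g_{R,h}:=g\chi_{S_h(R)\setminus S_{h-1}(R)}.
\]
By Minkowski's inequality, it suffices to prove for each $h\geq0$ that
\begin{equation}\label{eq: single h}
\sum_{j,R}v_j\|N_Rg_{R,h}\|_{L^2(R)}^2\lesssim L^{-c}\|g\|_2^2,\qquad\text{where }L:=C2^h\kappa.
\end{equation}

Let $U_j$ be the union of the cells that meet $S_h(R)$ for some $R\in\cD_{m+j\bdone}$. For inadmissible $j$, let $U_j$ be empty. These sets are $(m,j,L)$-thin. With $U_{j,u}$ as in Lemma~\ref{lem: depth}, define
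\[
Y_R:=(v_j|R|)^{-1/2}\sum_{u\geq0}\min\{1,L^22^{-u/4}\}\,\|g\|_{L^2(U_{j,u}\cap R^*)}.
\]
For fixed $u$ the sets $U_{j,u}$ are disjoint, and for fixed $j$ the boxes $R^*$ have bounded overlap. Hence, by Minkowski's inequality,
\begin{equation}\label{eq: Y}
\sum_{j,R}v_j|R|\,Y_R^2\lesssim(\log L)^2\|g\|_2^2.
\end{equation}

Fix $j$ and $R$, and rescale so that $R=R_0$. Write $g\chi_{S_h(R)}=g'+g''$, where $g'$ is the part supported on the sets $U_{j,u}$ with $u\leq8\log_2L$. By the definition of $Y_R$, the Cauchy--Schwarz inequality and Lemma~\ref{lem: depth},
\[
v_j^{-1/2}\|g'\|_2\leq Y_R\qquad\text{and}\qquad v_j^{-1}\|g''\|_1\lesssim L^{-1}Y_R.
\]
Since $|S_h(R)|\lesssim2^hv_j$, it follows that $v_j^{-1}\|g\|_{L^1(S_h(R))}\lesssim2^{h/2}Y_R$. The greedy choice of plates then gives
\[
\|g_{R,h}\|_*\leq2^{1-h}v_j^{-1}\|g\|_{L^1(S_h(R))}\lesssim2^{-h/2}Y_R.
\]
To the part of $g_{R,h}$ that comes from $g'$, apply both bounds of Theorem~\ref{thm: refined}, with $D=2^{h/(4d)}$. To the part that comes from $g''$, apply \eqref{eq: L1}. After undoing the rescaling, we obtain
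\[
|R|^{-1/2}\|N_Rg_{R,h}\|_{L^2(R)}\lesssim\big(\min\{\kappa^{-1/4},2^{-ch}\}+L^{-1}\big)Y_R\lesssim L^{-c}Y_R.
\]
Combining this with \eqref{eq: Y} proves \eqref{eq: single h}.
\end{proof}

\subsection{Summing the scales}
For $t>0$, let
\[
X(t):=\sum_jv_j|\{\cN_j>t\}|.
\]

\begin{lemma}\label{lem: level}
For all $t>0$, we have $t^pX(t)\lesssim\kappa^{-c}\min\{t,t^{-1}\}^c|E|$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop: square} to each $f_m$, and denote the resulting sets by $S_h^m(R)$. By \eqref{eq: L1} and \eqref{eq: LP}, for every $h\geq-1$ we have $\cN_j\leq C\cP_{j,h}+\cE_{j,h}$, where
\[
\cP_{j,h}(x):=\sup_m\ \sup_{x\in R\in\cD_{m+j\bdone}}\frac1{v_j|R|}\int_{S_h^m(R)}|f_m|
\]
and
\begin{equation}\label{eq: error}
\sum_jv_j\|\cE_{j,h}\|_2^2\lesssim(2^h\kappa)^{-c}|E|.
\end{equation}
Now $\cP_{j,-1}=0$ and $\cP_{j,h}\lesssim2^h$. We can therefore choose $h$ with $2^h\sim1+t$ and $C\cP_{j,h}\leq t/2$. By Chebyshev's inequality,
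\begin{equation}\label{eq: X2}
X(t)\lesssim\kappa^{-c}t^{-2}(1+t)^{-c}|E|.
\end{equation}
Since $p\leq2$, this proves the lemma for $t\geq1$.

Let $t<1$. Choose $h\lesssim\log(2/t)$ so large that \eqref{eq: error} is $O(t|E|)$. The sets $\{\cE_{j,h}>t/2\}$ then contribute $O(t^{-1}|E|)$ to $X(t)$.

To treat $\cP_{j,h}$, take $x\in R\in\cD_{m+j\bdone}$ and rescale so that $R=R_0$. The kernel of $f\mapsto f_m$ has $L^1$ norm $O(1)$. It is concentrated at scales $2^{l_i-j}\leq\lambda^{-1/2}$, and so is $O(v_j|w|^{-n-1})$ for $|w|\geq1$. Hence
\[
\frac1{v_j}\int_{S_h^m(R)}|f_m|\lesssim\sup_{|w|\leq1}\frac{|E\cap(S_h^m(R)+w)|}{v_j}+\Mrec\chi_E(x).
\]
The set $S_h^m(R)+w$ is covered by $2^h$ plates, and by $O(1)$ boxes of $\cD_{m+j\bdone}$ near $R$. Let $\Omega_j$ be the sets from Proposition~\ref{prop: covering}, with parameters $L=C2^h\kappa/t$ and $ct$. If $C\cP_{j,h}(x)>t/2$, then either $\Mrec\chi_E(x)\gtrsim t$, or one of these nearby boxes lies in $\Omega_j$ for some $R\ni x$. In the latter case $\Mrec\chi_{\Omega_j}(x)\gtrsim1$. By \eqref{eq: JMZ}, Proposition~\ref{prop: covering} and the bound $\sum_jv_j\lesssim1$, we conclude that
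\begin{equation}\label{eq: X1}
X(t)\lesssim t^{-1}\log^C(2\kappa/t)\,|E|.
\end{equation}
The lemma follows on taking the geometric mean of \eqref{eq: X2} and \eqref{eq: X1}, with weight $(p-1)/2$ on the former.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
We have $\cN_j\leq\sum_{t\in2^{\Z}}t\chi_{\{\cN_j>t\}}$. Since the $v_j$ form a geometric sequence,
\[
\Big(\sum_jv_j^{1/p}\chi_{\{\cN_j>t\}}\Big)^p\lesssim\sum_jv_j\chi_{\{\cN_j>t\}}.
\]
Minkowski's inequality and Lemma~\ref{lem: level} now give
\[
\Big\|\sum_jv_j^{1/p}\cN_j\Big\|_p\lesssim\sum_{t\in2^{\Z}}t\,X(t)^{1/p}\lesssim\kappa^{-c}|E|^{1/p}.
\]
This is \eqref{eq: final}, and the proof is complete.
\end{proof}

\appendix

\section{Necessary conditions}\label{app}
The sufficiency in Theorem~\ref{thm: all} follows from Theorem~\ref{thm: main} and the nesting of the Lorentz spaces. The two lemmas below give the necessity. Write $p:=p_n$; constants may now depend on $q$ and $s$. By monotone convergence, \eqref{eq: Lorentz} extends to positive combinations of characteristic functions of open sets.

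\begin{lemma}
If $n\geq2$ and \eqref{eq: Lorentz} holds, then $q\leq1$ and $s\geq p$.
\end{lemma}

\begin{proof}
We use the Knapp example of \cite[Appendix A]{HZ}. For $x\in[1,2]^n$, the equation
\[
\sum_{i=1}^n\frac{y_i^2}{x_i}=2\sum_{i=1}^ny_i
\]
defines an axis-parallel ellipsoid which is centred at $x$ and passes through the origin. Its points with $|y|<2^{-j/2}$ lie in
\[
T_j:=\{y:|y|<2^{-j/2},\ |y_1+\dots+y_n|<2^{-j}\}.
\]
Thus $|T_j|\sim v_j$, and $\Mst\chi_{T_j}\gtrsim2^{-jd/2}=v_j^{1/p}$ on $[1,2]^n$.

The same ellipsoid serves for every $j$. Hence $f:=\sum_{j=1}^Jv_j^{-1/p}\chi_{T_j}$ satisfies $\Mst f\gtrsim J$ on $[1,2]^n$, while $\|f\|_{L^{p,q}}\lesssim J^{1/q}$. Letting $J\to\infty$ gives $q\leq1$.

Next, let $E$ be a union of widely separated sets, consisting of $\lceil v_j^{-1}\rceil$ translates of $T_j$ for each $1\leq j\leq J$. Then $|E|\sim J$. For each $j\leq J$, we have $\Mst\chi_E\gtrsim v_j^{1/p}$ on a set of measure at least $v_j^{-1}$. So \eqref{eq: Lorentz} forces $J^{1/s}\lesssim J^{1/p}$, and therefore $s\geq p$.
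\end{proof}

\begin{lemma}
Let $n=2$. For every $\varepsilon>0$ there is a non-empty bounded open set $E$ such that $\|\Mst\chi_E\|_{L^{3,\infty}}^3\gtrsim\varepsilon^{-1}|E|$. In particular, \eqref{eq: Lorentz} fails for all $q$ and $s$.
\end{lemma}

\begin{proof}
As in \cite[Proposition 1.5]{STW}, we use a Besicovitch set. An affine image of the set constructed by Kahane \cite{Kahane} is a compact null set $B\subset\R^2$ that contains a segment $\{(w,\alpha w+c_\alpha):0\leq w\leq1\}$ for every $\alpha\in[1/2,1]$. The numbers $c_\alpha$ are bounded. The set
\[
\{(w,u):0\leq w\leq1,\ (w^2,u)\in B\}
\]
is also compact and null. Let $V$ be a bounded open neighbourhood of it with $|V|<\varepsilon$.

For small $\delta>0$, introduce coordinates $(w,u)$ by $y_1=\delta^{1/2}w$ and $y_1+y_2=\delta u$. Let $E$ be the set of $y$ with $(w,u)\in V$, so that $|E|<\varepsilon\delta^{3/2}$. Given $x\in[1,2]^2$, put $\alpha:=\frac12(x_1^{-1}+x_2^{-1})$ and consider the ellipse
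\[
\frac{y_1^2}{x_1}+\frac{y_2^2}{x_2}-2(y_1+y_2)+2\delta c_\alpha=0,
\]
which is centred at $x$. In the new coordinates, its equation is
\[
\frac{w^2}{x_1}+\frac{(w-\delta^{1/2}u)^2}{x_2}-2u+2c_\alpha=0.
\]
It therefore contains an arc $u=\alpha w^2+c_\alpha+O(\delta^{1/2})$, $0\leq w\leq1$, where the error is uniform in $x$. If $\delta$ is small enough, all of these arcs lie in $V$. Then $\Mst\chi_E\gtrsim\delta^{1/2}$ on $[1,2]^2$, and so $\|\Mst\chi_E\|_{L^{3,\infty}}^3\gtrsim\delta^{3/2}>\varepsilon^{-1}|E|$.
\end{proof}

\end{document}
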